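\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\glie}{\mathfrak{g}}
\newcommand{\ulie}{\mathfrak{u}}
\newcommand{\vlie}{\mathfrak{v}}
\newcommand{\iso}{\simeq}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}

\theoremstyle{plain}
\newtheorem{theoreml}{Theorem}
\renewcommand{\thetheoreml}{\Alph{theoreml}}
\newtheorem*{theorem}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{subsection}

\begin{document}

\title[The second cohomology of small modules]
      {The second cohomology of small modules, by way of a Borel subgroup}
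\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For a simply connected quasisimple group $G$ in characteristic $p$, a
  theorem of McNinch determines the modules $V$ of dimension at most
  $p$ with $H^2(G,V)\neq 0$: they are those having a proper Frobenius
  twist of the adjoint module as a composition factor. We give a short
  proof, based on a triangle inequality for weights and on restriction
  to a Borel subgroup. It needs no tables of small modules and no
  description of the cohomology ring of the Frobenius kernel of $G$. We
  also settle the two cases, found by Stewart, in which the original
  statement has to be amended.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a
simply connected quasisimple algebraic group $G$ over $k$, with Lie
algebra $\glie$. All modules are rational, and $V^{[d]}$ denotes the
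$d$-th Frobenius twist of $V$. When $G=\SL_n$, we write $E$ for the
natural module. Our purpose is to give a simple proof of the following
result.

\begin{theoreml}\label{thm:main}
  Suppose that the $G$-module $V$ has dimension at most $p$.
  \begin{enumerate}
  \item[(a)] Let $(G,p)$ be different from $(\SL_2,2)$ and $(\SL_3,3)$.
    Then $H^2(G,V)\neq0$ exactly when some composition factor of $V$
    has the form $\glie^{[d]}$ with $d\ge1$. More precisely,
    $\dim H^2(G,V)$ is the number of such factors, counted with
    multiplicity.
  \item[(b)] Let $(G,p)=(\SL_3,3)$. Then $H^2(G,V)\iso k$ if $V$ or
    $V^*$ is isomorphic to $E^{[d]}$ with $d\ge1$, and $H^2(G,V)=0$
    otherwise.
  \item[(c)] Let $(G,p)=(\SL_2,2)$. Then $H^2(G,V)\iso k$ if
    $V\iso E^{[d]}$ with $d\ge2$, and $H^2(G,V)=0$ otherwise.
  \end{enumerate}
\end{theoreml}

The criterion in (a) is McNinch's \cite[Theorem A]{Mc}, where it is
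stated for all $(G,p)$. Parts (b) and (c) show that it is false for the
two excluded pairs, since there $\dim\glie>p$. These counterexamples
are due to Stewart \cite{St2,St3}; see also McNinch's errata
\cite{McE}. Thus we prove the original assertion for every pair for
which it is true, and the correct replacement for the other two.

As in \cite{Mc}, we first treat simple modules which are not Frobenius
twists, and then follow $H^2$ under twisting. Let $B$ be a Borel
subgroup of $G$, and $\ulie$ the Lie algebra of its unipotent radical.
The two steps are:

\begin{theoreml}\label{thm:vanish}
  Let $M$ be a simple $G$-module of dimension at most $p$ whose highest
  weight is not divisible by $p$. Then $H^i(G,M)=0$ for every $i\ge0$.
\end{theoreml}

\begin{theoreml}\label{thm:twist}
  Assume that $p\ge5$ or that $(G,p)=(\SL_2,3)$. If a $G$-module $M$
  satisfies $H^2(G,M)=H^3(G,M)=0$, then
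  $H^2(G,M^{[d]})\iso\Hom_B(\ulie,M)$ for every $d\ge1$.
\end{theoreml}

Theorem \ref{thm:vanish} is \cite[Proposition 5.2]{Mc}. It is deduced
there from the linkage principle and Steinberg's theorem by means of
the stabilizer of an alcove in the extended affine Weyl group,
estimates for Weyl's degree formula, a table of minuscule weights, and
Jantzen's results on small modules. We replace these four ingredients
by a count of weights (\ref{sub:estimate}) and one use of the triangle
inequality (\ref{sub:linked}).

Theorem \ref{thm:twist} takes the place of \cite[Theorem B]{Mc}. That
result rests on the Andersen--Jantzen description \cite{AJ} of the
cohomology of the Frobenius kernel $G_1$ and on the geometry of the
nilpotent cone. Its application also calls for a separate discussion
of $p=h$ (the Coxeter number), using Jantzen's list of the simple
modules of dimension $p$. All of this disappears if one restricts to
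$B$ \emph{before} passing to the Frobenius kernel. What is then needed
is that, for $p\ge5$, neither a root nor a sum of two distinct positive
roots is divisible by $p$ (\ref{sub:B1}).

Several of our tools have a history. The method of restricting to $B$
and examining weights comes from Cline, Parshall, Scott and van der
Kallen \cite{CPSK}. The module $H^2(B_1,k)$ is known, by \cite{AJ,FP}
for large $p$ and by Bendel, Nakano and Pillen \cite{BNP} for odd $p$.
The estimate in \ref{sub:estimate} can be extracted from the work of
Jantzen \cite{Ja} and Serre \cite{Se}, and we owe to Jantzen the idea of
counting weights along root strings. We prove both facts directly.

The reduction of Theorem \ref{thm:main} to simple modules uses
Jantzen's theorem \cite{Ja} that modules of dimension at most $p$ are
semisimple, which is quoted in \cite{Mc} as well. The last section
shows that this too follows from our inequalities. A reader who is
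content to quote it may stop after section \ref{sec:low}.

\section{Root systems}

\subsection{}\label{sub:norm}
Let $R$ be a reduced irreducible root system of rank $r$, with Weyl
group $W$, weight lattice $X$ and Coxeter number $h$. Choose positive
roots $R^+$, and let $\rho$ be half their sum. Write $\tilde\alpha$ for
the highest root, and $\alpha_0$ for the root whose coroot is the
highest coroot. The formula
\[
  \|x\|=\max_{\alpha\in R}\,\pair{x}{\alpha}
\]
defines a $W$-invariant norm on $X\otimes\R$, with integer values on
$X$. If $x$ is dominant, the maximum is attained at $\alpha_0$. Since
$\pair{\rho}{\alpha_0}=h-1$ \cite[VI, \S1.11]{Bo}, we have
\begin{equation}\label{eq:norm}
  \|\nu+\rho\|=\|\nu\|+h-1\qquad\text{for dominant $\nu$.}
\end{equation}

\subsection{}\label{sub:orbit}
We need a lower bound for the size of an orbit.

\begin{lem}
  If $0\neq\nu\in X$, then $|W\nu|\ge h$.
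\end{lem}

\begin{proof}
  A Coxeter element $c$ has the eigenvalue $\zeta=e^{2\pi i/h}$
  \cite[V, \S6.2]{Bo}, so there is a non-zero linear form $f$ on
  $X\otimes\C$ with $f\circ c=\zeta f$. As $R$ is irreducible, $W\nu$
  spans $X\otimes\C$. Choose $\mu\in W\nu$ with $f(\mu)\neq0$. Then $f$
  takes $h$ different values on $\mu,c\mu,\dots,c^{h-1}\mu$.
\end{proof}

\subsection{}\label{sub:linked}
A dominant weight $\nu$ is \emph{restricted} if $\pair{\nu}{\alpha}<p$
for each simple root $\alpha$. Every dominant $\lambda$ has a unique
expression $\lambda=\lambda_0+p\lambda'$ with $\lambda_0$ restricted
and $\lambda'$ dominant, and we keep this notation throughout. Weights
$\lambda$ and $\mu$ are \emph{linked} if
$\lambda+\rho\in W(\mu+\rho)+p\Z R$.

\begin{lem}
  Let $\lambda$ and $\mu$ be linked dominant weights with
  $\lambda_0\neq\mu_0$. Then
  \begin{enumerate}
  \item[(a)] $\|\lambda_0+\rho\|+\|\mu_0+\rho\|\ge p$;
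  \item[(b)] $\|\lambda+\rho\|>p$ or $\|\mu+\rho\|>p$.
  \end{enumerate}
\end{lem}

\begin{proof}
  For some $w\in W$ the difference $(\lambda_0+\rho)-w(\mu_0+\rho)$
  lies in $pX$. It is non-zero, because distinct dominant weights are
  not conjugate under $W$. Its norm is therefore at least $p$, and the
  triangle inequality gives (a). Part (b) is the standard fact that
  distinct points of the closed lowest alcove are not linked
  \cite[II.6.2]{RAG}.
\end{proof}

\section{The algebraic groups}

\subsection{}
From now on $R$ is the root system of $G$ relative to a maximal torus
$T\subset B$, so that $X$ is the character group of $T$. Write $B=TU$
with $U$ the unipotent radical. We take the weights of $\ulie$ to be
the \emph{positive} roots. Let $e_\alpha\in\glie$ be the root vectors
of a Chevalley basis, and $x_\alpha(t)\in G$ the corresponding root
elements. For $\lambda\in X$, let $k_\lambda$ be the one-dimensional
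$B$-module of weight $\lambda$. For dominant $\lambda$, let
$L(\lambda)$ be the simple $G$-module of highest weight $\lambda$. Its
$U$-fixed vectors form the line $L(\lambda)_\lambda$, and
$\dim L(\lambda)\ge2$ unless $\lambda=0$. The first Frobenius kernels
are denoted by $G_1,B_1,U_1,T_1$.

\subsection{}\label{sub:facts}
We use the following textbook facts.
\begin{enumerate}
\item[(a)] \emph{Steinberg's theorem:}
  $L(\lambda)\iso L(\lambda_0)\otimes L(\lambda')^{[1]}$
  \cite[II.3.17]{RAG}.
\item[(b)] \emph{The linkage principle:} if $\lambda$ and $\mu$ are not
  linked, then $\Ext^i_G(L(\lambda),L(\mu))=0$ for all $i$
  \cite[II.6.17, II.7.3]{RAG}.
\item[(c)] \emph{Consequences of Kempf's theorem:}
  $H^i(G,M)\iso H^i(B,M)$ for all $G$-modules $M$ and all $i$, and
  $H^i(G,k)=0$ for $i>0$ \cite[II.4.7, II.4.11]{RAG}.
\item[(d)] \emph{Simplicity of the adjoint module:}
  $\glie\iso L(\tilde\alpha)$ if $R$ has type $A_r$ and $p\nmid r+1$,
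  or if $R$ has another type and $p\ge5$ \cite[0.13]{Hu}.
\end{enumerate}

\section{The nilradical and the cohomology of $B_1$}

\subsection{}\label{sub:hom}
The highest root enters Theorem \ref{thm:main} through the next lemma,
which holds for every $p$.

\begin{lem}
  The space $\Hom_B(\ulie,L(\lambda))$ has dimension at most $1$, and
  it is zero unless $\lambda=\tilde\alpha$.
\end{lem}

\begin{proof}
  Let $f:\ulie\to L(\lambda)$ be a non-zero $B$-homomorphism. Its image
  contains a non-zero $U$-fixed vector, and so contains
  $L(\lambda)_\lambda$. Hence $\lambda\in R^+$ and $f(e_\lambda)\neq0$.
  Thus $f\mapsto f(e_\lambda)$ embeds our space in the line
  $L(\lambda)_\lambda$.

  Suppose that $\lambda\neq\tilde\alpha$, and choose a simple root
  $\gamma$ with $\lambda+\gamma\in R$. Let
  $\lambda-a\gamma,\dots,\lambda+b\gamma$ be the $\gamma$-string of
  roots through $\lambda$. Then $b\ge1$, and all these roots are
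  positive because $\lambda\neq\gamma$. The first of them,
  $\beta=\lambda-a\gamma$, is $W$-conjugate to $\lambda+b\gamma$, so it
  is not a weight of $L(\lambda)$. Therefore $\ker f$ contains
  $e_\beta$. By Chevalley's formula it then contains
  \[
    \Ad(x_\gamma(1))\,e_\beta=\sum_{i=0}^{a+b}\pm e_{\beta+i\gamma},
  \]
  where the coefficients are $\pm1$ since $\beta-\gamma\notin R$. Being
  $T$-stable, $\ker f$ contains the component $e_\lambda$. This is a
  contradiction.
\end{proof}

\subsection{}\label{sub:B1}
Define a $B$-module $\vlie$ in the following cases:
\begin{equation}\label{eq:v}
  \vlie=
  \begin{cases}
    \ulie & \text{if $p\ge5$ or $(G,p)=(\SL_2,3)$,}\\
    \ulie\oplus k_{\varpi_1}\oplus k_{\varpi_2}
          & \text{if $(G,p)=(\SL_3,3)$.}
  \end{cases}
\end{equation}
Here $\varpi_1,\varpi_2$ are the fundamental weights. Since $p$ is odd
and $\pair{\alpha}{\alpha}=2$, no root lies in $pX$. So no weight of
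$\vlie$ lies in $pX$.

\begin{prop}
  In the cases \eqref{eq:v} we have $H^1(B_1,k)=0$, and
  $H^2(B_1,k)\iso(\vlie^*)^{[1]}$ as $B$-modules.
\end{prop}

\begin{proof}
  The cohomology of $U_1$ is the restricted cohomology of $\ulie$.
  Hochschild's exact sequence \cite[p.~575]{Ho}, valid for any
  restricted Lie algebra, compares it with ordinary Lie algebra
  cohomology:
  \begin{multline*}
    0\to H^1(U_1,k)\to H^1(\ulie,k)\to(\ulie^*)^{[1]}\to H^2(U_1,k)\\
    \to H^2(\ulie,k)\to(\ulie^*)^{[1]}\otimes H^1(\ulie,k).
  \end{multline*}
  Here $(\ulie^*)^{[1]}$ is the space of $p$-semilinear forms on
  $\ulie$. The sequence is natural in $\ulie$, hence $B$-equivariant.

  As $T_1$ is diagonalizable, $H^i(B_1,k)=H^i(U_1,k)^{T_1}$, and taking
  $T_1$-fixed points means keeping the weights in $pX$. The module
  $H^1(\ulie,k)\subset\ulie^*$ has no such weight, and so neither has
  the last term of the sequence. We obtain $H^1(B_1,k)=0$ and an exact
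  sequence
  \[
    0\to(\ulie^*)^{[1]}\to H^2(B_1,k)\to H^2(\ulie,k)^{T_1}\to0.
  \]

  Now $H^2(\ulie,k)$ is a subquotient of $\Lambda^2\ulie^*$, whose
  weights are the $-(\alpha+\beta)$ with $\alpha\neq\beta$ in $R^+$.
  For $\SL_2$ there are none. In general, taking $\alpha$ at least as
  long as $\beta$, we have
  \[
    \pair{\alpha+\beta}{\alpha}=2+\pair{\beta}{\alpha}\in\{1,2,3\},
  \]
  so $\alpha+\beta\notin pX$ if $p\ge5$. This settles the first case of
  \eqref{eq:v}.

  For $(\SL_3,3)$, the weights of $\Lambda^2\ulie^*$ are
  $-\tilde\alpha$, $-3\varpi_1$ and $-3\varpi_2$, each occurring once.
  The last two occur in neither $\ulie^*$ nor $\Lambda^3\ulie^*$, so
  they survive in $H^2(\ulie,k)$. Hence $H^2(B_1,k)=Q^{[1]}$, where $Q$
  contains $\ulie^*$ and $Q/\ulie^*$ has the weights $-\varpi_1$ and
  $-\varpi_2$. Any $B$-module splits as a direct sum according to the
  classes of its weights in $X/\Z R$. The classes of $0$, $\varpi_1$
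  and $\varpi_2$ are distinct, so $Q\iso\vlie^*$.
\end{proof}

\section{Low dimensional modules for $G$}\label{sec:low}

\subsection{}\label{sub:estimate}
We begin by counting weights.

\begin{lem}
  If $\nu\neq0$ is restricted and $\dim L(\nu)\le p$, then
  \[
    h\le\|\nu+\rho\|\le\dim L(\nu).
  \]
\end{lem}

\begin{proof}
  Let $v$ be a highest weight vector. For $\beta\in R^+$ put
  $n_\beta=\pair{\nu}{\beta}$, so that
  \[
    e_\beta^{\,j}e_{-\beta}^{\,j}v
      =j!\,n_\beta(n_\beta-1)\cdots(n_\beta-j+1)\,v.
  \]
  If $n_\beta<p$, it follows that the whole string
  $\nu,\nu-\beta,\dots,\nu-n_\beta\beta$ consists of weights of
  $L(\nu)$.

  In fact $n_\beta<p$ for all $\beta\in R^+$, by induction on the
  height of $\beta^\vee$. For simple $\beta$ this is our hypothesis.
  Otherwise $\beta^\vee=\gamma^\vee+\delta^\vee$ with
  $\gamma\neq\delta$ in $R^+$. By induction the strings for $\gamma$
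  and $\delta$ consist of weights, and they meet only in $\nu$. Hence
  $1+n_\beta=1+n_\gamma+n_\delta\le\dim L(\nu)\le p$.

  We may therefore use the string for $\alpha_0$. Its ends lie in
  $W\nu$. Its $\|\nu\|-1$ interior points have smaller Euclidean
  length, so they lie outside $W\nu$. By Lemma \ref{sub:orbit},
  $\dim L(\nu)\ge h+\|\nu\|-1$. Both inequalities now follow from
  \eqref{eq:norm}.
\end{proof}

\subsection{Vanishing for untwisted modules}\label{sub:vanish}
In view of the linkage principle, Theorem \ref{thm:vanish} is a
consequence of the following.

\begin{prop}
  If $\lambda_0\neq0$ and $\dim L(\lambda)\le p$, then $\lambda$ is not
  linked to $0$.
\end{prop}

\begin{proof}
  Put $n=\dim L(\lambda_0)$. Steinberg's theorem gives
  $n\dim L(\lambda')\le p$, and Lemma \ref{sub:estimate} gives
  $\|\rho\|<\|\lambda_0+\rho\|\le n$. If $\lambda$ is linked to $0$,
  then by Lemma \ref{sub:linked}(a)
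  \[
    n\dim L(\lambda')\le p\le\|\lambda_0+\rho\|+\|\rho\|<2n.
  \]
  So $\lambda'=0$. But then $\|\rho\|<\|\lambda+\rho\|\le n\le p$,
  contrary to Lemma \ref{sub:linked}(b).
\end{proof}

\subsection{Second cohomology of a twist}\label{sub:twist}
The next result contains Theorem \ref{thm:twist}.

\begin{theorem}
  In the cases \eqref{eq:v}, let $M$ be a $G$-module with
  $H^2(G,M)=H^3(G,M)=0$. Then $H^2(G,M^{[d]})\iso\Hom_B(\vlie,M)$ for
  every $d\ge1$.
\end{theorem}

\begin{proof}
  Let $N$ be any $G$-module. The group $B_1$ acts trivially on
  $N^{[1]}$, and the Frobenius map identifies $B/B_1$ with $B$. So the
  Lyndon--Hochschild--Serre spectral sequence \cite[I.6.6]{RAG} reads
  \[
    E_2^{s,t}=H^s\bigl(B,\,H^t(B_1,k)^{[-1]}\otimes N\bigr)
    \Longrightarrow H^{s+t}(B,N^{[1]}),
  \]
  where $[-1]$ denotes untwisting. We have $E_2^{s,0}=H^s(B,N)$. By
  Proposition \ref{sub:B1}, the row $t=1$ vanishes and
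  $E_2^{0,2}=\Hom_B(\vlie,N)$. The only differential that can affect
  total degree $2$ is thus $d_3:E_2^{0,2}\to E_2^{3,0}$. Using
  \ref{sub:facts}(c), we get an exact sequence
  \[
    0\to H^2(G,N)\to H^2(G,N^{[1]})\to\Hom_B(\vlie,N)\to H^3(G,N).
  \]
  The choice $N=M$ proves the case $d=1$. If $N=M^{[d]}$ with $d\ge1$,
  all weights of $N$ lie in $pX$. Then $\Hom_B(\vlie,N)=0$, and so
  $H^2(G,M^{[d+1]})\iso H^2(G,M^{[d]})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)}\label{sub:main}
The module $V$ is semisimple, by \cite{Ja} or by section \ref{sec:ss},
and $H^2(G,k)=0$. We may therefore take $V$ simple and non-trivial.
Write $V=M^{[d]}$ with $d\ge0$, $M=L(\lambda)$ and $\lambda_0\neq0$.

Lemma \ref{sub:estimate}, applied to $\lambda_0$, gives $h\le p$. The
only groups with $h\le3$ are $\SL_2$ and $\SL_3$, for which $h=2$ and
$h=3$. Since two pairs have been excluded, either $p\ge5$ or
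$(G,p)=(\SL_2,3)$. Theorems \ref{thm:vanish} and \ref{thm:twist} now
give
\[
  H^2(G,V)\iso
  \begin{cases}
    0 & \text{if $d=0$,}\\
    \Hom_B(\ulie,M) & \text{if $d\ge1$.}
  \end{cases}
\]

Suppose that $H^2(G,V)\neq0$. Then $d\ge1$, and Lemma \ref{sub:hom}
shows that $\dim H^2(G,V)=1$ and $\lambda=\tilde\alpha$. The orbit
$W\tilde\alpha$ spans $X\otimes\R$ and is stable under $-1$, so
$p\ge\dim M\ge2r$. As $p$ is odd, $p\ge2r+1$. In particular $p>r+1$,
and $p\ge5$ if $r\ge2$. Hence $M\iso\glie$ by \ref{sub:facts}(d), and
$V\iso\glie^{[d]}$.

Conversely, suppose that $V\iso\glie^{[e]}$ with $e\ge1$. Comparing
highest weights, we find $p^d\lambda=p^e\tilde\alpha$. Neither
$\lambda$ nor $\tilde\alpha$ lies in $pX$, so $d=e$ and $M\iso\glie$.
The inclusion $\ulie\subset\glie$ is then a non-zero element of
$\Hom_B(\ulie,M)\iso H^2(G,V)$. \qed

\subsection{Proof of Theorem \ref{thm:main}(b) and (c)}\label{sub:special}
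Here $G=\SL_p$ and $h=p$. If all composition factors of $V$ are
trivial, then $H^2(G,V)=0$. Assume that this is not so. By Lemma
\ref{sub:estimate} and \eqref{eq:norm}, a restricted $\nu\neq0$ with
$\dim L(\nu)\le p$ has $\|\nu\|=1$. It is thus a fundamental weight,
and $L(\nu)$ is $E$ or $E^*$, of dimension $p$. By Steinberg's theorem,
$V=M^{[d]}$ with $d\ge0$ and $M=E$ or $E^*$.

(b) Let $p=3$ and $M=L(\varpi_i)$. By Theorem \ref{thm:vanish}, all
cohomology of $M$ vanishes, which settles the case $d=0$. For $d\ge1$,
Theorem \ref{sub:twist} and Lemma \ref{sub:hom} give
\[
  H^2(G,V)\iso\Hom_B(k_{\varpi_1}\oplus k_{\varpi_2},M)\iso k,
\]
since $M^U$ is a line of weight $\varpi_i$.

(c) Let $p=2$, and identify $X$ with $\Z$ so that the positive root is
$2$. The group $U$ is the additive group. Its cohomology $H^*(U,k)$ is
the polynomial ring on classes $y_1,y_2,\dots$ of degree $1$, where
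$y_i$ is the homomorphism $t\mapsto t^{2^{i-1}}$ and has weight $-2^i$
\cite[I.4.27]{RAG}. Moreover $H^n(B,k_m)=(H^n(U,k)\otimes k_m)^T$,
which vanishes for all $n$ if $m<0$. The exact sequence of $B$-modules
\[
  0\to k_{2^d}\to E^{[d]}\to k_{-2^d}\to0
\]
and \ref{sub:facts}(c) therefore give
$H^2(G,E^{[d]})\iso H^2(B,k_{2^d})$. This space has as a basis the
monomials $y_iy_j$ with $2^i+2^j=2^d$. For $d\ge2$ the only one is
$y_{d-1}^2$, and for $d\le1$ there is none. \qed

\section{Semisimplicity of small modules}\label{sec:ss}

The argument of \ref{sub:vanish} applies equally to a pair of weights,
and it then yields the theorem of Jantzen used in \ref{sub:main}. We
need two general facts on self-extensions. First,
$\Ext^1_G(L,L)=0$ for every simple $G$-module $L$ \cite[II.2.12]{RAG}.
Second, by a theorem of Andersen, $\Ext^1_{G_1}(L(\nu),L(\nu))=0$ if $p$
is odd and $\nu$ is restricted \cite[II.12.9]{RAG}.

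\begin{prop}[Jantzen]
  Every $G$-module of dimension at most $p$ is semisimple.
\end{prop}

\begin{proof}
  By induction on length, it suffices to show that
  $\Ext^1_G(L(\lambda),L(\mu))=0$ whenever
  $\dim L(\lambda)+\dim L(\mu)\le p$. We may assume $\lambda\neq\mu$,
  and then $p\ge3$. If $\lambda_0=\mu_0$, Andersen's theorem and the
  equality $\End_{G_1}L(\lambda_0)=k$ turn the inflation-restriction
  sequence for $G_1$ into an isomorphism
  \[
    \Ext^1_G(L(\lambda'),L(\mu'))\iso\Ext^1_G(L(\lambda),L(\mu)).
  \]
  Passing to $(\lambda',\mu')$ does not increase the dimensions. After
  finitely many such steps we have $\lambda_0\neq\mu_0$, and it remains
  to show that $\lambda$ and $\mu$ are not linked.

  Suppose they are. By Proposition \ref{sub:vanish}, neither is $0$. We
  claim that $\|\lambda_0+\rho\|\le\dim L(\lambda)$, with strict
  inequality if $\lambda'\neq0$. For $\lambda_0\neq0$ this is immediate
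  from Lemma \ref{sub:estimate} and Steinberg's theorem. For
  $\lambda_0=0$, apply the same lemma to a non-trivial Steinberg factor
  of $L(\lambda)$ to get $\dim L(\lambda)\ge h>\|\rho\|$. The claim
  holds for $\mu$ too, so Lemma \ref{sub:linked}(a) gives
  \[
    p\le\|\lambda_0+\rho\|+\|\mu_0+\rho\|
     \le\dim L(\lambda)+\dim L(\mu)\le p.
  \]
  Equality forces $\lambda'=\mu'=0$. Then
  $\|\lambda+\rho\|+\|\mu+\rho\|=p$, contrary to Lemma
  \ref{sub:linked}(b).
\end{proof}

\begin{rem}
  The proof in \cite{Ja} draws on calculations of $H^1(G_1,L)$ for
  small simple modules $L$; see the final remark of \cite{Mc}. These
  calculations are not needed above.
\end{rem}

\end{document}
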